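# Optimal Domino Packing in Polycubes of Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Packing dominoes into a lattice region is a bipartite matching problem, but the graph can be exponentially larger than the description of the region. For planar regions with binary coordinates, Aamand et al. (2023) gave a polynomial-time algorithm. We settle the problem in three and all higher dimensions. We first show that a union of $n$ disjoint boxes in $\mathbb Z^d$ can be compressed into a cube of side $9n^2$ without changing the number of cells that an optimal packing leaves uncovered. This gives polynomial time for every fixed $d$.

We then remove the exponential dependence on the dimension. After compression, a deterministic algorithm finds an implicitly represented maximum packing in $O(d^3n^8)$ operations. Domino tiling and packing are therefore solvable in polynomial time even when $d$ is part of the input. Two lower bounds delimit this result. Tileability is coNP-hard, and maximum packing is #P-hard, if the boxes may overlap and $d$ is unbounded, or if $d=3$ and the pieces may be slanted.

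## 1 Introduction

Domino tilings are a classical subject in combinatorics, computational geometry and statistical physics. The basic algorithmic questions are whether a region can be tiled and, if it cannot, how many dominoes fit inside it. Both reduce to maximum matching in the adjacency graph of the cells (Berman et al., 1982).

This reduction is efficient only when the cells are listed one by one. Geometric regions are usually described by the coordinates of their corners, or as unions of boxes, and their volume can be exponential in the length of that description. Neither a tiling nor an obstruction to tiling can then be written out, so even membership in NP or coNP needs an argument.

In the plane, Aamand et al. (2023) overcame this difficulty with an algorithm that is polynomial in the number of corners. Their analysis is planar: it carves channels between the holes and the outer boundary, and relies on the resulting region having no holes. Height functions, the other main tool for planar tilings, are also unavailable in three dimensions. As far as we know, no polynomial-time algorithm was previously known for any $d\ge3$.

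In this paper we give one algorithm that is polynomial in all dimensions simultaneously. The starting point is that every box can be packed leaving at most one cell uncovered. In a union of $n$ boxes, a set that violates Hall's condition can therefore gain at most $n$ from parity, while it loses for every part of its boundary inside a box. Such a set must be very rigid, and the algorithm exploits this rigidity.

### 1.1 Related literature

One line of work reduces the dependence of planar algorithms on the size of the region. For simply connected regions, Thurston (1990) decides tileability in time nearly linear in the area, and Pak et al. (2016) in time nearly linear in the perimeter. Both bounds are exponential for binary coordinates. El-Khechen et al. (2009) show that packing $2\times2$ squares remains in NP under binary encoding.

The closest work is Aamand et al. (2023). They pack dominoes into a polyomino with $N$ corners in time $O(N^3\operatorname{polylog}N)$, and give a simpler $O(N^4\operatorname{polylog}N)$ algorithm that truncates long edges. Our compression is the higher-dimensional form of their truncation, justified by a different argument. The use of $2\times2$ blocks also appears in their work. We do not improve their planar bounds.

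In higher dimensions, Pak and Yang (2013) prove hardness results for counting tilings and for generalised dominoes, with the region listed explicitly. The MIT–ULB CompGeom Group (2025) decide domino tileability of infinite periodic regions, given a fundamental domain. Chandgotia et al. (2023) study random tilings in three dimensions, using Hall's theorem in place of height functions. We share their view of a Hall obstruction as a set with a small surface.

Two standard graph-theoretic ideas are also used. A small vertex set cannot meet every row of a large grid, and a search can be stopped early when one looks for the small side of a small cut (e.g. Chechik et al., 2017; Forster et al., 2020).

### 1.2 List of contributions

- We prove a compression theorem valid in every dimension (Theorem 2). For fixed $d$, it gives running time $n^{2d+o(1)}$ for $n$ boxes and $N^{2d+o(1)}$ for $N$ corners (Corollary 3).
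- We show that a Hall obstruction is constant on each large box, apart from $O(n^2)$ cells in total. The conclusion persists inside suitable subregions of polynomial size (Theorem 4).
- We compute a maximum packing in time polynomial in $n$, $d$ and the bit length of the coordinates (Theorem 5).
- We show that the problem becomes hard for overlapping boxes in unbounded dimension, and for slanted pieces in dimension three (Theorem 6).

Section 2 states the problem and Section 3 develops the structural results. Section 4 presents the algorithm, Section 5 the lower bounds and Section 6 some remaining questions. All proofs are in the Appendices.

**Notation.** Write $[m]=\{1,\dots,m\}$. A *cell* is a point of $\mathbb Z^d$, and two cells are *adjacent* if their $\ell_1$-distance is one. Put $\sigma(x)=(-1)^{x_1+\dots+x_d}$ and $\sigma(S)=\sum_{x\in S}\sigma(x)$. A cell is *even* if $\sigma(x)=1$ and *odd* otherwise. For a digraph $D$, the subgraph induced by $S$ is $D[S]$. Implicit constants are absolute unless $d$ is declared fixed.

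## 2 Problem formulation

### 2.1 Setup and Hall sets

A *domino* is a pair of adjacent cells. A *packing* of a finite set $Q\subset\mathbb Z^d$ is a family of disjoint dominoes in $Q$, and the cells it does not cover are *free*. Let $\nu(Q)$ be the largest size of a packing, and define the *deficiency*
$$\operatorname{def}(Q)=|Q|-2\nu(Q).$$
Thus $Q$ is tileable exactly when $\operatorname{def}(Q)=0$.

**Definition 1 (Closed sets and Hall sets).** A set $U\subseteq Q$ is *closed* in $Q$ if it contains every neighbour in $Q$ of each of its even cells. It is a *Hall set* of $Q$ if also $\sigma(U)\ge0$.

Let $U$ be closed in $Q$. A domino of $Q$ contributes $-1$ to $\sigma(U)$ if exactly one of its cells is in $U$, and $0$ otherwise. Hence
$$\sigma(U\cap S)\le\operatorname{def}(S)\qquad\text{for every }S\subseteq Q.\tag{1}$$
By the deficiency form of Hall's theorem (Ore, 1955), a maximum packing leaves exactly $\max_U\sigma(U)$ even cells free, where $U$ ranges over closed sets. Therefore
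$$\operatorname{def}(Q)=2\max_{U\text{ closed in }Q}\sigma(U)-\sigma(Q).\tag{2}$$
The empty set is closed, so every maximiser is a Hall set.

A *box* is a product of $d$ nonempty integer intervals. Every box has a Hamiltonian path given by the reflected Gray code, which we call its *snake*. To describe it, translate the lower corner to the origin. Coordinate $i$ is directed upwards if $\sum_{j>i}x_j$ is even and downwards otherwise, and each step moves the first coordinate that can move in its direction. The successor and predecessor of a cell, and the parity of its position, can be found in $O(d)$ operations. Pairing cells along the snake shows that a box has deficiency $0$ if its volume is even and $1$ if its volume is odd.

### 2.2 Assumptions

**Assumption 1 (Input).** The region $P$ is the union of $n$ pairwise disjoint boxes in $\mathbb Z^d$, whose endpoints are given in binary. The dimension $d$ is part of the input.

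No condition is placed on the topology of $P$. It may be disconnected and may have tunnels and cavities.

*Remark 1.* Deleting a cell from a box leaves a union of at most $2d$ disjoint boxes. Assumption 1 thus covers a box of any dimension with $r$ defective cells, with $n\le 2dr+1$. For fixed $d$ it also covers overlapping boxes, since cutting along all their bounding hyperplanes gives at most $(2n)^d$ disjoint ones.

For fixed $d$ we also consider the *corner representation* (cf. Bournez et al., 1999). A cube $\prod_i\{v_i,v_i+1\}$ is a *corner* of $P$ if its intersection with $P$ is invariant under none of the $d$ coordinate reflections of the cube. The input lists the corners together with these intersections. For $d=2$ and $d=3$, these are the usual vertices of the polygon or polyhedron.

## 3 Structural consequences of Hall's condition

We first bound the side lengths that matter, and then describe Hall sets inside boxes whose volume remains large.

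### 3.1 Compression of long slabs

A *layer* of a region along axis $i$ is its cross-section at a fixed value of $x_i$.

**Lemma 1.** *Let $P\subset\mathbb Z^d$ be finite and let $b\ge0$ be an integer. Suppose that $2b+2$ consecutive layers along some axis are equal, and that the part of $P$ outside them has deficiency at most $b$. Then inserting an even number of further copies of this layer among them does not change the deficiency.*

The proof is in Appendix A.1. An optimal Hall set cannot afford to change within each of $b+1$ pairs of layers. It is therefore constant across some pair, and can be stretched there at no cost.

Call $\varphi:\mathbb Z^d\to\mathbb Z^d$ an *odd contraction* if it acts on each coordinate by a nondecreasing surjection whose fibres have odd size. The preimage of a domino is then a box of even volume, and the preimage of a cell is a box of odd volume. Pairing along the snakes of these boxes *lifts* any packing of a region $P'$ to a packing of $\varphi^{-1}(P')$ with the same number of free cells.

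**Theorem 2 (Compression).** *Under Assumption 1, one can compute an odd contraction $\varphi$ and a union $P'\subseteq[9n^2]^d$ of $n$ disjoint boxes such that*
$$P=\varphi^{-1}(P')\qquad\text{and}\qquad\operatorname{def}(P)=\operatorname{def}(P').$$
*This takes $O(dn\log(2n))$ arithmetic operations. In particular, the lift of a maximum packing of $P'$ is a maximum packing of $P$.*

A maximum matching in a bipartite graph with $m$ vertices and edges can be found deterministically in time $m^{1+o(1)}$ (van den Brand et al., 2023). This already settles every fixed dimension.

**Corollary 3.** *Fix $d$. The deficiency and an implicit maximum packing can be computed in $n^{2d+o(1)}$ operations under Assumption 1, and in $N^{2d+o(1)}$ operations for a region given by its $N$ corners.*

Theorem 2 and Corollary 3 are proved in Appendices A.2 and A.3.

### 3.2 Phases of large boxes

The compressed region can still have exponentially many cells when $d$ grows. In this subsection, $P\subseteq[9n^2]^d$ is a union of $n$ disjoint boxes, and
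$$k=2n+1,\qquad s=9k^2.$$
A box of $P$ is *fat* if it has at least $8k^3$ cells, and *thin* otherwise.

**Blocks.** The axes of a fat box $B$ can be split so that $B=B'\times B''$ with $|B'|,|B''|\ge2k$. Indeed, if some side has length at least $2k$, take that side as $B'$. Otherwise, multiply sides until their product first reaches $2k$. In both cases $|B'|\le4k^2$, so $|B''|\ge2k$.

Cut the snake of $B'$ into consecutive pairs, with a final triple if $|B'|$ is odd. Let $G'$ be the graph on these groups, two groups being adjacent when they contain adjacent cells. Define $G''$ from $B''$ in the same way. Both graphs are connected and have at least $k$ vertices.

A *block* is a set $p\times q$ with $p\in G'$ and $q\in G''$. Its *row* consists of the blocks of $B$ with first factor $p$, and its *column* of those with second factor $q$. Two blocks of $B$ are *neighbours* if they share one factor and their other factors are adjacent. The blocks partition $B$, each has at most nine cells, and at most one has odd size.

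Let $K'$ and $K''$ be the first $k$ groups along the two snakes. The *core* of $B$ is the $k\times k$ grid of blocks $K'\times K''$.

**Anchors.** Let $x$ be a cell in the block $p\times q$. Choose a connected set $\pi'\subseteq G'$ containing $p$ and $K'$, by adding to $K'$ the groups met by a coordinatewise monotone lattice path from $p$ to $K'$. Choose $\pi''\subseteq G''$ containing $q$ and $K''$ likewise. Both sets have size $O(dn^2)$. The *anchor* of $x$ is the union of the blocks in
$$\big((\{p\}\cup K')\times\pi''\big)\ \cup\ \big(\pi'\times(\{q\}\cup K'')\big).\tag{3}$$
It has $O(dn^3)$ cells.

**Contacts.** If two disjoint boxes contain adjacent cells, their intervals are disjoint along exactly one axis. The edges between them therefore join a sub-box $F$ of one to a unit translate of $F$ in the other. This *contact* is *wide* if both boxes are fat and $|F|\ge2s$. The *probes* of a wide contact are the first $2s$ cells on the snake of $F$, together with their translates.

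**Definition 2 (Windows).** A *window* is a set $Q\subseteq P$ consisting of all thin boxes, all cores and any further blocks. A cell of a fat box is *anchored* in $Q$ if its anchor lies in $Q$.

Given $U\subseteq Q$, give the cells of $U$ colour $1$ and the other cells of $Q$ colour $0$. A block of $Q$ is *mixed* if it contains both colours.

**Theorem 4 (Phases).** *Let $U$ be a Hall set of a window $Q$. Each fat box can be assigned a phase in $\{0,1\}$ so that the following hold.*

1. *Fewer than $s$ anchored cells, counted over all fat boxes, have a colour different from the phase of their box.*
2. *Two boxes have the same phase if they share a wide contact whose probes are all anchored.*

The proof is in Appendix A.4. With $Q=P$, the theorem says that a Hall set almost fills or almost avoids each fat box, with an error independent of $d$. The version for windows is what makes it algorithmic: anchoring any $s$ cells is enough to force one of them to agree with its phase.

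## 4 Optimal packing in arbitrary dimension

### 4.1 Augmentation by truncated searches

After compression, we start from the packing $M_0$ that pairs cells along the snake of each thin box, and along the snake of each block $p\times q$ viewed as a $|p|\times|q|$ grid. It leaves at most $n$ cells free, so at most $n/2$ augmentations are needed.

For a packing $M$, let $D_M$ be the digraph on $P$ with an arc from each even cell to each of its neighbours, and from each covered odd cell to its partner. An *augmenting path* is a simple directed path from a free even cell to a free odd cell. Exchanging dominoes along it covers its two ends and uncovers nothing. A packing is maximum exactly when it has no augmenting path (Berge, 1957).

Join two fat boxes when they share a wide contact, and call the union of the boxes in a connected component a *cluster*. The set $T$ of *terminals* consists of

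- all cells of thin boxes;
- both ends of every edge of $P$ that does not lie within a cluster;
- all cells left free by $M_0$.

For a terminal $t$ in a cluster $C$, run breadth-first search from $t$ in $D_M[C]$, stopping as soon as $s$ cells have been found. Let $F^+(t)$ be the set found, including $t$. Define $F^-(t)$ in the same way with the arcs reversed. Let $W$ be the union of $T$ and all the sets $F^\pm(t)$.

The *hub graph* $H_M$ consists of $D_M[W]$ and one new vertex $h_C$ for each cluster $C$. For each terminal $t\in C$, it has the additional arcs
$$t\to h_C\quad\text{if }|F^+(t)|=s,\qquad\qquad h_C\to t\quad\text{if }|F^-(t)|=s.\tag{4}$$

> **Algorithm 1 (Maximum domino packing)**
>
> 1. Replace $P$ by the region $P'$ of Theorem 2.
> 2. Set $M\leftarrow M_0$. Let $Q$ be the smallest window that contains $T$ and the anchors of the probes of all wide contacts.
> 3. Repeat the following.
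>
>    (a) Compute the sets $F^\pm(t)$ and the graph $H_M$.
>
>    (b) Find a simple path $\gamma$ in $H_M$ from a free even cell to a free odd cell. If there is none, return the lift of $M$.
>
>    (c) Add to $Q$ all blocks meeting $W$. For each passage $t\to h_C\to t'$ of $\gamma$, also add the anchors of all cells in $F^+(t)\cup F^-(t')$.
>
>    (d) Find an augmenting path in $D_M[Q]$ by breadth-first search, and augment $M$ along it.

Only the dominoes inside $Q$ are stored. Outside $Q$, the packing agrees with $M_0$ and is evaluated on demand.

### 4.2 Correctness and running time

**Theorem 5 (Polynomial-time packing).** *Under Assumption 1, the following hold for Algorithm 1.*

1. ***(Correctness.)*** *Step 3(d) always finds an augmenting path, and the output is a maximum packing of the input region.*
2. ***(Running time.)*** *The algorithm is deterministic. It uses $O(dn\log(2n))$ arithmetic operations on the input coordinates and $O(d^3n^8)$ operations on words of $O(\log(2dn))$ bits.*
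3. ***(Output.)*** *The output gives $\operatorname{def}(P)$. For any cell of $P$, it returns the partner of that cell, or reports that the cell is free, in $O(dn)$ arithmetic operations.*

Since $|P|$ is a sum of $n$ products, $\nu(P)$ is also computable in polynomial time. The full proof is in Appendix B.

**Sketch of the proof.** Cut an augmenting path at its terminals. Each piece is either seen in full by a truncated search or can be replaced by a passage through a hub. Thus $H_M$ misses no augmentation.

The converse needs more care, because a passage $t\to h_C\to t'$ does not specify any path from $t$ to $t'$. Suppose that the enlarged window has no augmenting path. The cells reachable in it from the free even cells then form a Hall set. If this set contains $t$, it contains $s$ anchored cells of $C$, so $C$ has phase $1$. It must then meet $F^-(t')$, and hence contain $t'$. Following $\gamma$ to its end gives a contradiction.

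## 5 Hardness beyond disjoint boxes

Assumption 1 asks that the pieces be disjoint and axis-parallel. Unless $\mathrm P=\mathrm{NP}$, neither requirement can be dropped from Theorem 5.

**Theorem 6 (Lower bounds).** *Deciding tileability is coNP-hard, and computing $\nu(P)$ is #P-hard, in each of the following settings.*

1. *The region $P$ is a union of possibly overlapping boxes in $\{0,1\}^d$, with $d$ part of the input.*
2. *The region $P$ is the set of lattice points in a union of pairwise disjoint rectangles and segments in $\mathbb R^3$, of arbitrary slopes, with integer vertices given in binary.*

The proof is in Appendix C. The second part uses the fact that one slanted rectangle can contain exponentially many mutually nonadjacent paths of odd size. Its deficiency is then exponential, whereas that of a box is at most one.

## 6 Conclusions

We have shown that domino tiling and maximum domino packing are solvable in polynomial time for unions of disjoint boxes, uniformly in the dimension. The proofs use only Hall's condition and the small deficiency of a box.

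We have not optimised the exponents, and we prove no lower bound matching them. In particular, it is natural to ask whether the $N^{6+o(1)}$ bound in three dimensions can be brought down to the nearly cubic planar bound of Aamand et al. (2023). Our lower bounds also leave open the case of planar polygons with arbitrary slopes.

# Appendices

Appendices A, B and C prove the results of Sections 3, 4 and 5, respectively.

## A Proofs of results in Section 3

### A.1 Proof of Lemma 1

We may take the axis to be the first and the equal layers to be those numbered $1,\dots,2b+2$. Let $P^+$ be obtained by inserting $2r$ copies.

**Step 1: Upper bound.** We have $P^+=\varphi^{-1}(P)$ for an odd contraction that merges $2r+1$ layers into one. Lifting a maximum packing gives $\operatorname{def}(P^+)\le\operatorname{def}(P)$.

**Step 2: An optimal Hall set has two equal layers.** Let $U$ attain the maximum in (2) for $P$. For $j\in[b+1]$, let $Z_j$ be the part of $P$ in layers $2j-1$ and $2j$. It is tiled by dominoes parallel to the first axis, so $\sigma(U\cap Z_j)\le0$. Applying (1) to the rest of $P$ gives
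$$0\le\sigma(U)\le b+\sum_{j=1}^{b+1}\sigma(U\cap Z_j).$$
Hence $\sigma(U\cap Z_j)=0$ for some $j$. None of the dominoes tiling this $Z_j$ has exactly one cell in $U$. The layers $2j-1$ and $2j$ of $U$ therefore equal a common set $A$.

**Step 3: Lower bound.** Form $U^+\subseteq P^+$ by inserting $2r$ copies of $A$ after layer $2j$. We check that $U^+$ is closed.

Each single layer of $(P^+,U^+)$ is a translate of a layer of $(P,U)$ by an even distance. This handles edges within a layer. Each pair of consecutive layers either is an even translate of a consecutive pair in $(P,U)$, or has both layers of $U^+$ equal to $A$. This handles edges between layers.

The inserted layers cancel in pairs, so $\sigma(U^+)=\sigma(U)$ and $\sigma(P^+)=\sigma(P)$. By (2), $\operatorname{def}(P^+)\ge\operatorname{def}(P)$. ∎

### A.2 Proof of Theorem 2

Along each axis, the at most $2n$ hyperplanes bounding the boxes delimit at most $2n-1$ bounded slabs. All layers within a slab are equal. Replace each slab of width $w>4n+3$ by one of width $w'\in\{4n+2,4n+3\}$ with $w'\equiv w\pmod 2$, by merging its first $w-w'+1$ layers.

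After a translation, this defines an odd contraction $\varphi$. It maps the input boxes to $n$ disjoint boxes, whose union $P'$ satisfies $P=\varphi^{-1}(P')$. The extent of $P'$ along each axis is at most
$$(2n-1)(4n+3)\le9n^2.$$
The computation consists of sorting the endpoints along each axis and forming partial sums of the new widths.

Now recover $P$ from $P'$ by restoring the shortened slabs one at a time. Every intermediate region is a union of $n$ disjoint boxes. Deleting $4n+2$ consecutive layers of the slab being restored leaves at most $2n$ disjoint boxes, whose union has deficiency at most $2n$. Lemma 1 with $b=2n$ shows that each restoration preserves the deficiency. ∎

### A.3 Proof of Corollary 3

Under Assumption 1, the adjacency graph of $P'$ has size $O(n^{2d})$. We compute a maximum matching in it and lift. It remains to treat a region with $N$ corners.

**Step 1: Layers change only at corners.** Suppose that layers $t$ and $t+1$ along the first axis differ. Let $y\in\mathbb Z^{d-1}$ be the lexicographically first position where they differ, and consider the cube
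$$S=\{t,t+1\}\times\prod_j\{y_j-1,y_j\}.$$
The two layers agree at all its positions other than $y$, so $\sigma(P\cap S)=\pm1$. A set invariant under a coordinate reflection of $S$ has $\sigma=0$. Hence $S$ is a corner. The same holds for every axis, so the corner coordinates delimit fewer than $N$ bounded slabs of equal layers along each axis.

**Step 2: Compression.** Fix an even number of consecutive layers. Partition $\mathbb Z^d$ into cubes of side two so that these layers form a union of cubes. In a cube that is not a corner, a reflection symmetry pairs the cells of $P$ into dominoes. The part of $P$ outside the chosen layers thus has deficiency at most $b=2^dN$.

Changing the positive width of a slab moves the corners but preserves their number and their patterns. As in Appendix A.2, Lemma 1 lets us reduce every slab to width at most $2b+3$. The resulting region $P'$ has extent $O(N^2)$ along each axis.

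**Step 3: Listing the cells.** The $d$-fold mixed difference of the indicator of $P'$ on a cube $S$ is $\pm\sigma(P'\cap S)$. It vanishes away from the corners and is known at the corners. Taking partial sums along each axis recovers the indicator in $O(N^{2d})$ operations. We finish by matching and lifting as before. ∎

### A.4 Proof of Theorem 4

**Step 1: Fewer than $k$ blocks are mixed.** A block of even size contains a spanning $2\times2$ or $2\times3$ grid, and hence a Hamiltonian cycle. If the block is mixed, then $U$ meets this cycle in one or more maximal paths. Since $U$ is closed, each such path begins and ends at an odd cell, and contributes $-1$ to $\sigma(U)$. Thus a mixed block of even size contributes at most $-1$. An unmixed one contributes $0$.

The rest of $Q$ consists of thin boxes and blocks of odd size. There are at most $n$ of these in total, and each contributes at most $1$ by (1). As $\sigma(U)\ge0$, at most $n$ blocks of even size are mixed. Including those of odd size, at most $2n=k-1$ blocks of $Q$ are mixed.

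**Step 2: Unmixed neighbours have the same colour.** Consider neighbouring blocks $p\times q$ and $\tilde p\times q$ of $Q$. Choose adjacent cells $u\in p$ and $\tilde u\in\tilde p$, and adjacent cells $v,\tilde v\in q$. One of $(u,v)$ and $(u,\tilde v)$ is even, and it has a neighbour in $\tilde p\times q$. So if the first block lies in $U$, the second meets $U$. The same holds with the two blocks, or the two factors, interchanged. Consequently, a connected family of unmixed blocks of $Q$ has a single colour.

**Step 3: Definition of the phase.** The core of a fat box has $k$ rows and $k$ columns, each of which is connected. By Step 1, at least one core row and one core column contain no mixed block. Every such row meets every such column. By Step 2 they all have one colour, which we take as the phase of the box.

**Step 4: Proof of the first claim.** Let $x\in p\times q$ be anchored, and suppose that the row of $p\times q$ contains no mixed block of $Q$. By (3), the family $\{p\}\times\pi''$ lies in $Q$. It is connected and unmixed, so it has the colour of $x$.

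The $k$ families $\pi'\times\{\tilde q\}$, for $\tilde q\in K''$, also lie in $Q$ and are pairwise disjoint. One of them therefore has no mixed block. That family is connected, meets $\{p\}\times\pi''$ in the block $p\times\tilde q$, and contains the core column $K'\times\{\tilde q\}$. Hence the colour of $x$ equals the phase. The same conclusion holds, by symmetry, if the column of $p\times q$ contains no mixed block of $Q$.

An anchored cell can thus differ from its phase only if both its row and its column contain a mixed block. If the $j$-th fat box has $m_j$ mixed blocks, the number of such cells is at most
$$9\sum_jm_j^2\le9\Big(\sum_jm_j\Big)^2\le9(k-1)^2<s.$$

**Step 5: Proof of the second claim.** Suppose that the two boxes have phases $1$ and $0$. Parity alternates along a snake, so the probes include $s$ disjoint edges whose even end lies in the box of phase $1$. On each such edge, either the even end is outside $U$, or the odd end is in $U$ by closedness. This gives $s$ anchored cells that differ from their phases, contradicting Step 4. ∎

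## B Proofs of results in Section 4

Throughout this appendix, $P$ denotes the compressed region unless stated otherwise. The algorithm maintains three properties:

- $Q$ is a window;
- $M$ agrees with $M_0$ outside $Q$, and no domino of $M$ has exactly one cell in $Q$;
- every free cell is a terminal.

They hold initially. Adding blocks preserves them, because each domino of $M_0$ lies within a block or a thin box. An augmentation inside $Q$ preserves them, because it uncovers no cell.

### B.1 Auxiliary results on the hub graph

**Lemma 7.** *If $M$ is not maximum, then $H_M$ has a path from a free even cell to a free odd cell.*

*Proof.* Take an augmenting path in $D_M$. Its ends are terminals, so it suffices to show that $H_M$ has a path from $t$ to $t'$ whenever $t,t'$ are consecutive terminals on it.

If the piece from $t$ to $t'$ is a single arc, that arc belongs to $D_M[W]$. Otherwise, every edge of the piece has an end that is not a terminal, and so lies within a cluster. Clusters are disjoint, so the whole piece lies in one cluster $C$.

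If $|F^+(t)|<s$, the search from $t$ was exhaustive, and the piece lies in $F^+(t)\subseteq W$. Likewise, if $|F^-(t')|<s$, it lies in $F^-(t')\subseteq W$. In the remaining case, (4) provides the path $t\to h_C\to t'$. ∎

**Lemma 8.** *After Step 3(c), the digraph $D_M[Q]$ contains an augmenting path.*

*Proof.* Suppose not, and let $U$ be the set of cells reachable in $D_M[Q]$ from the free even cells. It is closed in $Q$. Every odd cell of $U$ is covered, and its partner lies in $Q$ and hence in $U$. Thus $\sigma(U)\ge0$, and Theorem 4 applies. The probes of all wide contacts were anchored in Step 2, so all boxes of a cluster have a common phase.

We show by induction that every cell on $\gamma$ lies in $U$. The first cell does. An arc between two cells preserves membership, since $W\subseteq Q$.

Consider a passage $t\to h_C\to t'$ with $t\in U$. The search tree on $F^+(t)$ lies in $Q$, so $F^+(t)\subseteq U$. These are $s$ anchored cells of $C$, and Theorem 4 forces the phase of $C$ to be $1$. The set $F^-(t')$ also consists of $s$ anchored cells of $C$, so at least one of them lies in $U$. That cell has a directed path to $t'$ inside $F^-(t')\subseteq Q$. Hence $t'\in U$.

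The last cell of $\gamma$ is therefore a free odd cell in $U$, a contradiction. ∎

### B.2 Proof of Theorem 5

**Step 1: Correctness.** By Lemma 8, every iteration that does not return covers two more cells. There are thus at most $n/2+1$ iterations. By Lemma 7, the final packing is maximum. By Theorem 2, its lift is a maximum packing of the input region.

**Step 2: Sizes.** The thin boxes contain at most $8k^3n=O(n^4)$ cells, which meet $O(dn^4)$ edges. An edge between different clusters belongs to a contact that is not wide, so there are at most $2sn^2=O(n^4)$ such edges. Hence
$$|T|=O(dn^4),\qquad |W|\le(2s+1)|T|=O(dn^6).$$

An anchor has $O(dn^3)$ cells. Step 2 of the algorithm generates $O(n^2s)$ anchors, with $O(dn^7)$ cells in total, which dominates its other contributions to $Q$. The simple path $\gamma$ visits at most $n$ hubs. Each iteration therefore generates at most $2ns$ anchors and at most $|W|$ other blocks, with $O(dn^6)$ cells in total. Over the whole run, $O(dn^7)$ cells are submitted for insertion into $Q$, counted with repetition.

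**Step 3: Cost of handling a cell.** A cell is stored in $d$ words. Sets of cells are stored in tries with a balanced search tree at each node, so a dictionary operation costs $O(d\log(2n))$. The box containing a cell, if any, is found in $O(dn)$ operations by inspecting all boxes. Its block and its partner in $M_0$ require a bounded number of snake steps, at cost $O(d)$.

We can therefore list all arcs of $D_M$ at a cell in $O(d^2n)$ operations. Volumes of boxes and contacts are only compared with thresholds polynomial in $n$, so they can be computed by capped products within a word.

**Step 4: Total cost.** In one iteration, the truncated searches, the construction of $H_M$ and the search for $\gamma$ handle $O(dn^6)$ cells. They cost $O(d^3n^7)$.

We store adjacency lists for $Q$ and update them on insertion, at total cost
$$O(dn^7)\cdot O(d^2n)=O(d^3n^8).$$
With these lists, Step 3(d) costs $O(d|Q|)=O(d^2n^7)$ per iteration. Summing over $O(n)$ iterations gives $O(d^3n^8)$. Finding the contacts, clusters and terminals costs less.

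**Step 5: Output.** The deficiency is the number of free terminals. Given a cell $x$ of the input region, compute $\varphi(x)$ and find the domino of $M$, or the free cell, containing it. Compute the preimage of this domino or cell, which is a box containing $x$. Return the partner of $x$ in the pairing along the snake of that box, if it has one. Each of these steps takes $O(dn)$ arithmetic operations. ∎

## C Proofs of results in Section 5

### C.1 Proof of Theorem 6

Let $\Phi$ be a 3-CNF formula on $r$ variables, with distinct variables in each clause, and let $\#\Phi$ be its number of satisfying assignments. Deciding whether $\#\Phi=0$ is coNP-hard, and computing $\#\Phi$ is #P-hard.

**Step 1: Overlapping boxes.** Write the cells of $\{0,1\}^{2r}$ as $(x,x')$. For each clause, take the box on which $x$ falsifies it. For each $i\in[r]$, take the two boxes on which $x_i\ne x_i'$. Their union is
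$$P=\{0,1\}^{2r}\setminus\{(x,x):x\text{ satisfies }\Phi\}.$$
All deleted cells are even. Starting from a tiling of the cube and discarding the dominoes that contain deleted cells, we cover every even cell of $P$. Hence $\nu(P)=2^{2r-1}-\#\Phi$ and $\operatorname{def}(P)=\#\Phi$. This proves the first claim.

**Step 2: Encoding by residue classes.** We use the encoding of Stockmeyer and Meyer (1973). Let $p_1,\dots,p_r$ be the first $r$ odd primes, and let $L$ be their product. For each $i$, list the classes $2,\dots,p_i-1$ modulo $p_i$. For each clause, list the class, modulo the product of the primes of its variables, whose residues form the falsifying assignment.

This gives polynomially many classes $c_j\bmod q_j$, for $j\in[m]$, with $q_j$ odd, $q_j\mid L$ and $0\le c_j<q_j$. By the Chinese remainder theorem, exactly $\#\Phi$ integers in $\{0,\dots,L-1\}$ belong to none of them.

**Step 3: The slanted pieces.** For $e\in\{0,3\}$, take the rectangle
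$$R_e=\{(x,\,y,\,4y+e):0\le x\le2(m+1)L,\ 0\le y\le L-1\}.$$
For $j\in[m]$ and $e\in\{1,2\}$, take the segment
$$S_{j,e}=\{(2jL+2t,\ c_j+q_jt,\ 4(c_j+q_jt)+e):0\le t\le L/q_j-1\}.$$
All vertices are integral and have polynomial bit length. Pieces with different $e$ lie in different parallel planes, and segments with different $j$ have disjoint ranges of the first coordinate. The pieces are therefore disjoint. Since $q_j$ is odd, the lattice points of $S_{j,e}$ are exactly those with integer $t$. Let $P$ be the set of lattice points in all the pieces.

**Step 4: The deficiency.** A cell of $P$ with second coordinate $y$ has third coordinate in $\{4y,\dots,4y+3\}$. Cells with different values of $y$ are therefore never adjacent.

The cells with a given $y$ form two parallel paths, each with $2(m+1)L+1$ cells, and one rung of two cells for each listed class containing $y$. Each rung joins the two paths at an even first coordinate.

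If there is no rung, this part has deficiency $2$. Otherwise, match the two cells of one rung to their neighbours on the paths, and cover every other rung by a single domino. What remains of the paths splits into intervals of even size, so this part is tileable. Hence
$$\operatorname{def}(P)=2\,\#\Phi.$$
Finally,
$$|P|=2L\,\big(2(m+1)L+1\big)+2\sum_{j=1}^mL/q_j$$
is computable in polynomial time, so $\nu(P)$ determines $\#\Phi$. This proves the second claim. ∎
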